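\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\DIVE}{\mathsf{div}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\cX}{\mathcal X}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}\newcommand{\bF}{\mathbb F}\newcommand{\se}{\mathsf e}
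\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\,\mathrm d}\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Gto}{\overset{\Gamma}{\longrightarrow}}

\title[Homogenisation of capacitated flow problems]{Stochastic homogenisation of capacitated minimum-cost flow problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a homogenisation theorem for minimum-cost flow problems with capacity constraints on stationary ergodic networks in $\R^d$. The flow may consist of any number of species. The edge costs may be nonconvex, discontinuous, and infinite outside a random capacity set. The network need only be connected and conduct in every direction, which covers Poisson--Delaunay graphs, supercritical percolation clusters and networks with one-way edges. The $\Gamma$-limit is a deterministic integral functional with an extended-valued $\dive$-quasiconvex density. Laws of large numbers for fixed-charge network design, integer flows and maximal concurrent flows follow. The proof rests on a corrector that uses an arbitrarily small fraction of the capacities, and on a truncation of divergence-free fields.
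\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We determine the macroscopic limit of minimum-cost flow problems on random networks whose edges have limited capacity.

\subsection*{Capacitated minimum-cost flow problems}
Give each edge $e$ of a graph $(\cX,\cE)$ a reference orientation, from $e^-$ to $e^+$. A \emph{flow} of $n$ species is a map $J=(J^1,\dots,J^n):\cE\to\R^n$. Given costs $f_e:\R^n\to[0,\infty]$ and sources $m:\cX\to\R^n$, the problem is to
\begin{equation}\label{eq:problem}
\text{minimise}\quad\sum_{e}f_e(J_e)\qquad\text{subject to}\quad
\DIVE J(x):=\sum_{e^-=x}J_e-\sum_{e^+=x}J_e=m(x).
\end{equation}
The costs used in network optimisation \cite{AMO} are seldom regular. They are infinite beyond the capacity of the edge, they jump at zero when opening an edge carries a fixed charge, and they are step functions when capacity is bought in units.

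Gladbach, Maas and Portinale \cite{GMP} formulate the scalar problem with such extended-valued costs. Their homogenisation theorem applies to finite Lipschitz costs of linear growth, on graphs with bounded holes, bounded edge-lengths and uniformly short connecting paths. This excludes capacities. It also excludes graphs on Poisson points, a case they leave open. Here we treat capacitated problems, and more generally superlinear ones, without continuity of the costs and without uniform control of the graph.

\subsection*{The problem in the continuum}
Let $U\subset\R^d$ be a bounded Lipschitz domain. A macroscopic flow is a field $j\in L^1(U;\R^{n\times d})$, extended by zero, whose row-wise divergence is a finite measure on $\R^d$. Its cost will be
\[
\bF_{\hom}(j):=\int_U f_{\hom}(j)\dd x ,\qquad f_{\hom}:\R^{n\times d}\to[0,\infty].
\]
The capacities survive in the limit as the pointwise constraint $f_{\hom}(j)<\infty$.

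\subsection*{Random setup}
Consider a stationary ergodic graph in $\R^d$, $d\ge2$, with finite degrees and finite vertex intensity. Its edges carry jointly stationary capacities $c_e>0$ and lower semicontinuous costs with $f_e(0)=0$. We write $|a|=\sum_i|a_i|$ on $\R^n$ and $|e|$ for the length of $e$. In this introduction we assume:
\begin{enumerate}[label=(\alph*)]
\item The graph is connected.
\item The network conducts: the mean fluxes of stationary divergence-free scalar flows $R$ with $|R_e|\le c_e$ span $\R^d$.
\item $f_e(a)=\infty$ for $|a|>c_e$, and $|e|c_e+\sup_{|a|\le c_e}f_e(a)$ has finite mean per unit volume.
\end{enumerate}
After shrinking the graph by a factor $\eps$, we attach to a flow its energy, flux and sources:
\begin{equation}\label{eq:rescale}
F_\eps(J):=\eps^d\sum_e f_e(J_e),\quad
\iota_\eps J:=\eps^d\sum_e (J_e\otimes\vec e\,)\,\mathsf u_{\eps e},\quad
D_\eps J:=\eps^{d-1}\sum_x\DIVE J(x)\,\delta_{\eps x}.
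\end{equation}
Here $\vec e=e^+-e^-$, and $\mathsf u_{\eps e}$ is the uniform probability measure on the segment $\eps e:=[\eps e^-,\eps e^+]$. One has $\dive\iota_\eps J=D_\eps J$. A flow is \emph{in $U$} if $J_e=0$ unless $\eps e\subset\overline U$. The total variation norm is denoted by $\|\cdot\|$.

\subsection*{Main result: \texorpdfstring{$\Gamma$}{Gamma}-convergence under capacity constraints}
The following is contained in Theorem~\ref{thm:main} and Corollary~\ref{cor:terminal}.

\begin{theorem}[Main result, special case]\label{thm:intro}
Assume \emph{(a)--(c)}. There is a deterministic, lower semicontinuous, $\dive$-quasiconvex $f_{\hom}$ such that, almost surely, for flows in $U$ and every $\lambda>0$,
\begin{equation}\label{eq:Gamma}
F_\eps(J)+\lambda\|D_\eps J-m_\eps\|\ \Gto\ \bF_{\hom}(j)+\lambda\|\dive j-\mu\|
\end{equation}
with respect to narrow convergence of $\iota_\eps J$. This holds with $m_\eps=\mu=0$ for arbitrary costs. If the costs are continuous on their capacity sets, it holds for all diffuse sources $m_\eps\to\mu$ in $\overline U$ (Definition~\ref{def:diffuse}).

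If the costs are monotone, then the least cost of sending exactly the amounts $rq_1,\dots,rq_n$ between given pairs of regions converges almost surely to its continuum counterpart, for all but countably many $r>0$.
\end{theorem}

The parameter $\lambda$ is the price of unmet demand. Some relaxation of the constraint in \eqref{eq:problem} is needed at this level of generality, since one vertex with very small incident capacities can make the problem infeasible. Corollary~\ref{cor:exact} gives conditions under which the constraint can be imposed at every vertex.

Theorem~\ref{thm:main} also allows one-way edges, and uncapacitated costs of arbitrary superlinear growth. It does not cover uncapacitated costs of linear growth, and so it does not contain the theorem of \cite{GMP}. The two regimes cannot be mixed freely: Example~\ref{ex:linear} gives ergodic capacities in $\{1,\infty\}$ on $\Z^2$ for which the problem with cost $|a|$ has no limit.

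\subsection*{The effective energy density}
Cell problems with Dirichlet data may be infeasible because of bottlenecks near the boundary, so we work in infinite volume. Let $g(\xi)$ be the least mean cost of an ergodic divergence-free flow with mean flux $\xi$. Then $f_{\hom}$ is the supremum of the Lipschitz $\dive$-quasiconvex functions below $g$. If $n<d$, it is the closed convex envelope of $g$.

\subsection*{Related work}
The closest work is \cite{GMP}. From it we take the embedding $\iota_\eps$ (up to normalisation), the use of uniform flows, and the plan of gluing flows and then correcting their divergence. Convex dynamical transport is homogenised in \cite{GKMP,GK}.

Capacities have mainly been studied through maximal flows on $\Z^d$. We refer to \cite{Boivin} for minimal surfaces with ergodic weights, and to \cite{CT11,CT14,DT} for limit theorems for maximal flows and streams with independent capacities. Aldous \cite{Aldous} finds the limiting cost of a convex all-pairs routing problem on $\Z^2$. Faggionato \cite{Fag} treats linear resistor networks on general stationary point processes.

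For functionals of gradients, unbounded nonconvex integrands with convex growth are homogenised in \cite{AM,DG}, under coercivity of order $p>d$ and a radial upper semicontinuity condition. The device of multiplying by $t<1$ to make room for corrections belongs to this literature. Finite integrands with weaker coercivity are treated in \cite{RS}, in the convex case, and in \cite{APS}, under Orlicz growth. Our assumption (F3) and part of (F2) have counterparts in \cite{RS}, and (F4)(b) has one in \cite{APS}. Stochastic homogenisation for $\mathcal A$-free fields is proved in \cite{DFF} under $p$-growth and $p$-Lipschitz conditions.

Three further ideas are borrowed. The compactness argument in Section~\ref{sec:correctors} uses weak $L^1$ bounds for singular integrals, as in \cite{Allard,DR}. Section~\ref{sec:trunc} proves a divergence-free version of M\"uller's sharp truncation of gradients \cite{Muller}; see \cite{Schiffer} for $L^\infty$-truncation of closed forms and \cite{Kristensen} for approximation of quasiconvex integrands from below. Lower bounds by empirical measures appear in \cite{SS}.

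\subsection*{Structure of the paper}
Section~\ref{sec:setup} states the results, Section~\ref{sec:examples} gives examples and counterexamples, and Section~\ref{sec:sketch} outlines the argument. Sections~\ref{sec:ergodic} and~\ref{sec:correctors} provide the ergodic input and the correctors. The upper bound, the truncation and the lower bound occupy Sections~\ref{sec:ub}--\ref{sec:lb}. Section~\ref{sec:exact} deals with exact constraints.

\section{General setup and main results}\label{sec:setup}

\subsection{Assumptions}
Let $d\ge2$ and $n\ge1$. Let $(\Omega,\mathcal F,\P)$ be a standard Borel probability space with an ergodic measure-preserving action $(\sigma_z)_{z\in\Z^d}$. A random object is \emph{stationary} if it depends measurably on $\omega$ and replacing $\omega$ by $\sigma_z\omega$ translates it by $-z$. We are given a stationary simple graph $(\cX,\cE)$ in $\R^d$ with reference orientations, finite degrees and
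\[
\varrho:=\E\,\#(\cX\cap[0,1)^d)\in(0,\infty),
\]
together with stationary lower semicontinuous costs $f_e:\R^n\to[0,\infty]$ satisfying $f_e(0)=0$.

For a stationary family $(\beta_e)$ we put $\ip\beta:=\E\sum_{e^-\in[0,1)^d}\beta_e$. A \emph{weight} is such a family with $\beta_e\ge0$ and $\ip\beta<\infty$. We write $b\preceq a$ if each $b_i$ lies between $0$ and $a_i$. The costs are \emph{monotone} if $b\preceq a$ implies $f_e(b)\le f_e(a)$. The norm of a matrix $\xi$ is the sum of the Euclidean norms of its rows $\xi_i$. Coordinate vectors are denoted by $\se_k$, and $\se_{-k}:=-\se_k$.

We assume that there are constants $c_0>0$, $C_0\ge1$, a weight $\Lambda$, and stationary compact intervals $I_e\ni0$ with the following properties. The interval $I_e$ describes small flows that the edge can always afford.
\begin{itemize}[leftmargin=11mm]
\item[(G1)] (\emph{Connectedness}) For all $x,y\in\cX$ there is a path from $x$ to $y$ along which a positive amount can be sent by a scalar flow with values in $I_e$.
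\item[(G2)] (\emph{Uniform flows}) For $k=\pm1,\dots,\pm d$ there is a stationary scalar flow $R^k$ with $R^k_e\in I_e$, $\DIVE R^k=0$ and $\ip{R^k\vec e\,}=c_0\se_k$.
\item[(F1)] (\emph{Small flows}) $f_e\le\Lambda_e$ on $I_e^n$.
\item[(F2)] (\emph{Mixing}) $f_e(c)\le C_0(f_e(a)+f_e(b))+\Lambda_e$ whenever $c\preceq\theta a+(1-\theta)b$ with $\theta\in[0,1]$.
\item[(F3)] (\emph{Superlinearity}) For each $\lambda\in\N$ there is a weight $\beta^\lambda$ with $\lambda|e||a|\le f_e(a)+\beta_e^\lambda$ for all $a$.
\item[(F4)] If $n\ge d$, one of the following holds:
\begin{itemize}
\item[(a)] $f_e(a)=\infty$ for $|a|>c_e$, where $|e|c_e$ is a weight;
\item[(b)] $f_e(b)\le C_0f_e(a)+\Lambda_e$ whenever $C_0|b|\le|a|$.
\end{itemize}
\end{itemize}
These assumptions are in force throughout. The next one is used only where stated.
\begin{itemize}[leftmargin=11mm]
\item[(F5)] (\emph{Stability}) For each $\delta\in(0,1)$ there are $t\in(1-\delta,1]$, $s>0$ and a weight $\Lambda^\delta$ with $\ip{\Lambda^\delta}\le\delta$ such that $f_e(ta+b)\le(1+\delta)f_e(a)+\Lambda_e^\delta$ for all $a\in\R^n$, $b\in sI_e^n$.
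\end{itemize}

\subsection{Localisation and rescaling}
We use \eqref{eq:rescale} and the energy measure
\[
F_\eps(J,A):=\eps^d\sum_{\eps e^-\in A}f_e(J_e).
\]
Functions are identified with measures, and convergence of measures is vague. For nonnegative measures, $\limsup\nu_\eps\le\nu$ means that $\limsup\int\psi\dd\nu_\eps\le\int\psi\dd\nu$ for all nonnegative $\psi\in C_c(\R^d)$.

\begin{defi}[Diffuse sources]\label{def:diffuse}
A family of measures $m_\eps$ on $\eps\cX$ is \emph{diffuse} if the supports lie in a fixed bounded set and
\[
\lim_{M\to\infty}\limsup_{\eps\to0}\sum_{x\in\eps\cX}\bigl(|m_\eps(\{x\})|-M\eps^d\bigr)_+=0 .
\]
\end{defi}
Diffuse families are bounded in total variation as $\eps\to0$, and they form a vector space.

\subsection{The homogenised energy density}
An \emph{ergodic flow} is a shift-invariant ergodic law of pairs $(\omega,J)$ with first marginal $\P$, where $J$ is a divergence-free flow on the network $\omega$ and $\ip{f(J)}<\infty$. The flow need not be a function of $\omega$. By (F3), $\ip{|e||J|}<\infty$. Set
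\[
g(\xi):=\inf\bigl\{\ip{f(J)}: J\text{ an ergodic flow},\ \ip{J\otimes\vec e\,}=\xi\bigr\}.
\]
A function $H$ on $\R^{n\times d}$ is \emph{$\dive$-quasiconvex} \cite{FM} if $H(\int w)\le\int H(w)$ for all smooth divergence-free fields $w$ on $\T^d=\R^d/\Z^d$. We define
\begin{equation}\label{eq:fhom}
f_{\hom}:=\sup\bigl\{H: H\text{ Lipschitz and $\dive$-quasiconvex},\ 0\le H\le g\bigr\}.
\end{equation}

\subsection{Statement of the main result}

\begin{theorem}[Main result]\label{thm:main}
Assume \emph{(G1), (G2)} and \emph{(F1)--(F4)}. Almost surely, the following hold for every bounded Lipschitz domain $U$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Let $J_\eps$ be flows in $U$ for which $F_\eps(J_\eps)+\|D_\eps J_\eps\|$ is bounded along a sequence $\eps\to0$. Then $\iota_\eps J_\eps$ is narrowly precompact. Along any subsequence with $\iota_\eps J_\eps\to j$, the limit $j$ is a macroscopic flow and $\bF_{\hom}(j)\le\liminf F_\eps(J_\eps)$.
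\item For each macroscopic flow $j$ with $\bF_{\hom}(j)<\infty$ there are flows $J_\eps$ in $U$ with
\[
\iota_\eps J_\eps\to j,\qquad F_\eps(J_\eps)\to\bF_{\hom}(j),\qquad|D_\eps J_\eps|\to|\dive j| .
\]
\item Assume also \emph{(F5)}, and let $m_\eps\to\mu$ be diffuse and supported in $\overline U$. Then the last property in \emph{(ii)} can be replaced by $\|D_\eps J_\eps-m_\eps\|\to\|\dive j-\mu\|$.
\end{enumerate}
The density $f_{\hom}$ is superlinear. Its domain is a convex neighbourhood of $0$, in whose interior it is locally Lipschitz. If $n<d$, it is the closed convex envelope of $g$.
\end{theorem}

Since total variation is lower semicontinuous, this gives \eqref{eq:Gamma}. By the compactness in (i), minima converge and limit points of minimisers are minimisers.

\subsection{Exact constraints}
Let $\Gamma_i^\pm\subset U$, $i=1,\dots,n$, be closures of Lipschitz domains. Assume that any two of them are equal or disjoint, and that $\Gamma_i^+\ne\Gamma_i^-$. Fix $q\in[0,\infty)^n$. Let $V_\eps(r)$ be the least value of $F_\eps$ among flows in $U$ such that $D_\eps J^i=\mu_i^+-\mu_i^-$ for some nonnegative measures $\mu_i^\pm$ on $\Gamma_i^\pm$ of mass $rq_i$. Define $V(r)$ in the same way from $\bF_{\hom}$ and $\dive j$. Infeasible problems have value $\infty$.

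\begin{cor}[Transport between regions]\label{cor:terminal}
If the costs are monotone, then $V$ is nondecreasing and, almost surely, for all $r>0$,
\[
V(r)\le\liminf_{\eps\to0}V_\eps(r)\le\limsup_{\eps\to0}V_\eps(r)\le V(r+).
\]
Hence $V_\eps(r)\to V(r)$ for all but countably many $r$. If $n<d$, there is at most one exception, the right endpoint of $\{V<\infty\}$.
\end{cor}

For a vertex set $A$ of a finite subgraph, let $\operatorname{cap}(A)$ be the largest net outflow from $A$ of a scalar flow on that subgraph with values in $I_e$.

\begin{cor}[Sources prescribed at every vertex]\label{cor:exact}
Let the costs be monotone and satisfy \emph{(F5)}. Almost surely, the following holds. Let $G_\eps$ be subgraphs with $\eps G_\eps\subset\overline U$ in which
\[
\operatorname{cap}(A)\ge c\min(\#A,\#A^c)^{1-1/d}\quad\text{for all vertex sets }A,
\]
with $c>0$ fixed. Let $m_\eps\to\mu$ be measures of total mass zero on the vertices of $\eps G_\eps$, with $|m_\eps(\{x\})|\le C\eps^d$. Then the conclusion of Corollary~\ref{cor:terminal} holds for the constraints $D_\eps J=rm_\eps$ and $\dive j=r\mu$.
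\end{cor}

\section{Examples}\label{sec:examples}

\begin{example}[Costs]\label{ex:costs}
Let $B_e\supset I_e^n$ be compact, convex and stable under $\preceq$, with $|e|\max_{B_e}|a|$ a weight. Every lower semicontinuous cost that is bounded by $\Lambda_e$ on $B_e$ and infinite elsewhere satisfies (F1)--(F4). If it is continuous on $B_e$, then (F5) holds with $s=1-t$, by uniform continuity and dominated convergence. Taking $I_e=[-c_e/n,c_e/n]$ gives the setting of Theorem~\ref{thm:intro}.

Conditions (F2) and (F4) also hold for every monotone cost when $n=1$, and for every nondecreasing function of $|a|$ when $n$ is arbitrary. No upper growth condition is involved. For these costs, $f_e(ta+b)\le\max\{f_e(a),f_e(b/(1-t))\}$. So (F5) follows from (F1) if the restriction of $f_e$ to $I_e^n$ is continuous at $0$.
\end{example}

\begin{example}[Classical problems]
Corollary~\ref{cor:terminal} applies to capacitated fixed-charge network design, where $f_e(a)=\alpha_e\one_{a\ne0}+\alpha_e'|a|$ for $|a|\le c_e$. When the cost vanishes on the capacity set, it shows that the maximal concurrent flow $\sup\{r:V_\eps(r)<\infty\}$ converges almost surely. For $n=1$ it also covers integer flows. Indeed, extend a monotone cost on $\Z$ by $f_e(a):=f_e(\sgn(a)\lceil|a|\rceil)$. By the integrality theorem for network flows \cite{AMO}, the real and integer problems have the same value whenever the amount sent, $\eps^{1-d}rq_1$, is an integer.
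\end{example}

\begin{example}[Percolation clusters and Poisson--Delaunay graphs]
Suppose that there are random scalar flows $J^L$ on the edges inside $[-L,L]^d$, with values in $I_e$, such that along a sequence $L\to\infty$
\[
\E\sum_x|\DIVE J^L(x)|=o(L^d),\qquad L^{-d}\,\E\sum_eJ^L_e\,\vec e\to v\ne0 .
\]
Translate $J^L(\sigma_z\omega)$ by $z$, sum over $z\in\Z^d$, and divide by $(2L+1)^d$. This gives a stationary flow with values in $I_e$. Any weak limit is divergence-free and has mean flux $2^{-d}v$. The set of such mean fluxes is convex, so (G2) follows when the law has the symmetries of the cube.

Let $I_e=[-\kappa_e,\kappa_e]$ with $\kappa_e$ independent and identically distributed on $\Z^d$, and let $\P(\kappa_e>0)>p_c$. For small $\kappa_0>0$ the edges with $\kappa_e\ge\kappa_0$ are supercritical. With high probability they contain $cL^{d-1}$ edge-disjoint crossings of the box \cite[Theorem~7.68, Lemma~11.22]{Grimmett}, and these provide $J^L$. A divergence-free flow on a finite cluster has zero total flux. So the infinite cluster of $\{\kappa_e>0\}$ satisfies (G1) and (G2).

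The same holds for the Poisson--Delaunay graph with independent, identically distributed $\kappa_e>0$. Call a bond of $\ell\Z^d$ good if every ball of radius $\ell/100$ centred within distance $\ell$ of it contains a point, and every Delaunay edge with an endpoint within distance $\ell/2$ has $\kappa_e\ge\kappa_0$. Good bonds are finitely dependent. For large $\ell$ and small $\kappa_0$ they dominate supercritical percolation \cite{LSS}. The Voronoi cells crossed by a good bond give a Delaunay path between the points nearest to its ends, and each edge lies on at most $2d$ such paths. Lifting the crossings of good bonds provides $J^L$.
\end{example}

The last two examples show that the structural assumptions on the costs cannot simply be dropped.

\begin{example}[Linear growth with capacities]\label{ex:linear}
Let $\omega=(\omega_1,\omega_2)$ be Haar distributed on pairs of $2$-adic integers, on which $\Z^2$ acts ergodically. Put $s_k=2^{(2k)^2}$ and $m_k=2^{(2k+1)^2}$. A \emph{$k$-line} of $\Z^2$ is a line $\{x_2=a\}$ with $a\equiv\omega_2\bmod s_k$. A \emph{$k$-wall} is the set of edges between $\{x_1=a\}$ and $\{x_1=a+1\}$, where $a\equiv\omega_1\bmod m_k$. An edge has infinite capacity if, for some $k\ge1$, it lies on a $k$-line and in no $k$-wall. All other edges have capacity $1$. Within capacity the cost is $|a|$. Every assumption except (F3) holds.

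Let $U$ be the unit square, let $\Gamma^\pm$ be disjoint discs centred at the same height, and let $q=1<r$. By the Borel--Cantelli lemma, the following holds almost surely for large $k$. For $\eps=1/(ks_k)$, the set $\overline U/\eps$ meets no $k$-wall, so a $k$-line carries the whole flow and $V_\eps(r)\le r$. For $\eps=1/(km_k)$, it meets no $(k+1)$-line, so a $k$-wall of unit capacities separates the discs and $V_\eps(r)=\infty$. Thus $V_\eps(r)$ has no limit for any $r>1$.
\end{example}

\begin{example}[Monotonicity is not enough for two species]
Take a $\Z^2$-periodic copy of the hexagonal lattice, $U=B(0,2)$, and $f_e(a)=|a_1|^{3/2}+|a_2|^{3/2}+|a_1a_2|$. This cost is monotone and satisfies (F1) and (F3), but neither (F2) nor (F4). We claim that no density $f_*\ge0$ satisfies (i) and (ii).

Let $\phi(\xi)\le C|\xi|^{3/2}$ be the homogenised density of the scalar cost $|a|^{3/2}$. Let $j^1=\sgn(x_1)x/|x|^2$ on $\{2|x_2|<|x_1|,\ |x|<1\}$ and zero elsewhere, and let $j^2$ be its rotation by a right angle. Each $\dive j^i$ is carried by two arcs, and the supports of $j^1$ and $j^2$ meet only at $0$. Applying (i) to one-species recovery sequences gives $f_*(0)=0$ and $\int f_*(j)\le\int\phi(j^1)+\int\phi(j^2)<\infty$.

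Take $J_\eps$ from (ii). By Proposition~\ref{prop:lb}, the term $|a_i|^{3/2}$ alone contributes at least $\int\phi(j^i)$ in each neighbourhood of $\supp j^i$. Hence $\eps^2\sum_e|J^1_{\eps,e}J^2_{\eps,e}|\to0$, and $\iota_\eps J^i_\eps$ has vanishing mass away from $\supp j^i$. Decompose $\eps J_\eps^i$ into paths and cycles, as in Section~\ref{sec:exact}. Up to vanishing total weight, the paths stay near $\supp j^i$ and join neighbourhoods of its two arcs. Two such paths of different species cross, and they share an edge because all degrees are three. So $\eps^2\sum_e|J^1_{\eps,e}J^2_{\eps,e}|$ is at least the product of the two total weights. This product has a positive limit, a contradiction.
\end{example}

\section{Sketch of the proof of the main result}\label{sec:sketch}

\subsection{Upper bound}
For fixed $\omega$, let $h(\xi)$ be the least energy density at which the constant flux $\xi$ can be produced at all small scales. To glue two such flows we interpolate in a thin layer. There we also multiply by $1-s$, which frees the range $sI_e^n$ for a corrector. A bound on the total variation of the corrector, as used for Lipschitz costs, does not suffice here: it must respect this range on every edge. By duality, its existence reduces to a compactness property of bounded functions with bounded weighted variation, which we derive from (G1) and (G2).

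Away from the layers the flows are left unchanged, so continuity of the costs is never used. A change of variables moves all the variation of a smooth field into the layers without increasing the total variation of its divergence. This yields the upper bound $\int h(j)$.

\subsection{Lower bound}
Limits of empirical measures of discrete flows are stationary flows. This gives the lower bound $\int H(j)$ for each $H$ in \eqref{eq:fhom}, and hence $f_{\hom}\le h\le g$. To close the gap we show that $h$ is itself a supremum of Lipschitz $\dive$-quasiconvex functions. The main point is to truncate a divergence-free field that satisfies a constraint up to a small $L^1$ error, so that it almost satisfies the constraint everywhere.

\section{Ergodic averages and uniform flows}\label{sec:ergodic}

By the multiparameter ergodic theorem, a stationary random measure $\Theta$ of finite intensity $\theta$ satisfies $\eps^d\Theta(\cdot/\eps)\to\theta\dd x$ almost surely. We apply this to $\sum_zZ(\sigma_z\omega)\delta_z$ for integrable $Z$, and to weights placed at $e^-$, at $e^+$, or uniformly along $e$. By stationarity, these three placements have the same intensity. The variables and weights needed below form a countable list, independent of the macroscopic data. We fix $\omega$ in the event on which all the corresponding limits hold.

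A family of flows is \emph{short} if $\eps\sup\{|e|:J_{\eps,e}\ne0\}\to0$. It is \emph{tame} if $F_\eps(J_\eps,\cdot)$ is locally bounded as $\eps\to0$, and the family is short or consists of flows in a fixed bounded set.

\begin{lemma}\label{lem:tame}
Let $(J_\eps)$ be tame and let $S$ be compact.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $|\iota_\eps J_\eps|$ is locally bounded and its limit points are absolutely continuous.
\item The measures $\eps^d\sum_{\eps e^+\in S}|e||J_{\eps,e}|\delta_{\eps e^+}$ are diffuse.
\item $\lim_{L\to\infty}\limsup_{\eps\to0}\eps^d\sum_{\eps e^-\in S,\,|e|>L}|e||J_{\eps,e}|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges that carry flow and meet $S/\eps$ have $\eps e^-$ in a bounded set, on which the energy is at most some $M$. By (F3), $|e||J_{\eps,e}|\le\lambda^{-1}f_e(J_{\eps,e})+\lambda^{-1}\beta_e^\lambda$. The first term contributes mass at most $M/\lambda$. The second has all three properties by the ergodic theorem. Let $\lambda\to\infty$.
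\end{proof}

For a scalar function $\varphi$ put $(\varphi J)_e:=\varphi(\eps e^-)J_e$. Then
\begin{equation}\label{eq:Leibniz}
D_\eps(\varphi J)=\varphi D_\eps J+r_\eps(\varphi,J),\qquad
r_\eps(\varphi,J):=\eps^{d-1}\sum_e\bigl(\varphi(\eps e^+)-\varphi(\eps e^-)\bigr)J_e\,\delta_{\eps e^+}.
\end{equation}
If $\varphi$ is Lipschitz with compact support and $(J_\eps)$ is short and tame, then $r_\eps(\varphi,J_\eps)$ is diffuse by Lemma~\ref{lem:tame}(b).

For $\psi\in C_c(\R^d;\R^n)$ let $[\psi]_\eps:=\varrho^{-1}\eps^d\sum_x\psi(\eps x)\delta_{\eps x}$. This family is diffuse, $[\psi]_\eps\to\psi$, and $|[\psi]_\eps|\to|\psi|$. Approximation and a diagonal argument give a family with the same properties for compactly supported $\psi\in L^1$, supported in any given neighbourhood of $\supp\psi$.

Finally, let $J$ be a typical sample of an ergodic flow. Deleting the edges with $\eps|e|>\eta$ creates sources whose mass in a compact set $S$ is at most
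\[
\eta^{-1}\eps^d\sum_\pm\ \sum_{\eps e^\pm\in S,\ |e|>\eta/\eps}|e||J_e|,
\]
and this tends to zero for fixed $\eta$. So if $\eta_\eps\to0$ slowly enough, the short flows $J_\eps:=J\one_{\eps|e|\le\eta_\eps}$ satisfy
\begin{equation}\label{eq:short}
\iota_\eps J_\eps\to\ip{J\otimes\vec e\,},\qquad|D_\eps J_\eps|\to0,\qquad\limsup F_\eps(J_\eps,\cdot)\le\ip{f(J)}\dd x .
\end{equation}
We write $R^k_\eps$ for the flows obtained in this way from $R^k$, with a common $\eta_\eps\ge\sqrt\eps$.

\section{Correctors within the capacities}\label{sec:correctors}

\begin{prop}[Correctors]\label{prop:corrector}
Let $O$ be open and bounded, let $S\subset O$ be compact, and let $s>0$. Let $r_\eps$ be diffuse and supported in $S$, with $r_\eps\to0$. Then there are short flows $K_\eps$, vanishing unless $\eps e\subset O$, such that
\[
K_{\eps,e}\in sI_e^n\quad\text{for all }e,\qquad\|D_\eps K_\eps-r_\eps\|\to0 .
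\]
\end{prop}

\begin{proof}
We treat each species separately, so let $n=1$. Let $\cE_\eps$ be the finite set of edges with $\eps e\subset O$ and $\eps|e|\le\eta_\eps$. For $u:\eps\cX\to\R$ put
\[
p_e(u):=\max_{a\in I_e}a\bigl(u(\eps e^-)-u(\eps e^+)\bigr)\ge0 .
\]
The minimax theorem, applied to flows on $\cE_\eps$ with values in $sI_e$ and to functions vanishing outside $O$, gives
\[
\min_K\|D_\eps K-r_\eps\|=\max_{|u|\le1}\Bigl(\int u\dd r_\eps-s\eps^{d-1}\sum_{e\in\cE_\eps}p_e(u)\Bigr).
\]
Let $u_\eps$ be a maximiser. The value is nonnegative, so
\begin{equation}\label{eq:BV}
\eps^{d-1}\sum_{e\in\cE_\eps}p_e(u_\eps)\le\|r_\eps\|/s\le C .
\end{equation}
It suffices to show that $\int u_\eps\dd r_\eps\to0$. Below, $S'$ is an arbitrary compact subset of $O$.

\smallskip\noindent\emph{Step 1 (Local constancy).}
For $z\in\Z^d$ let $\pi(z)$ be the vertex nearest to $z$, with ties broken lexicographically. Put $v_\eps:=u_\eps(\eps\pi(z))$ on $\eps(z+[0,1)^d)$. Let $\theta_\ell(z)\le2$ be the oscillation of $u_\eps(\eps\,\cdot)$ on the finite set $(\cX\cap B(z,\ell))\cup\{\pi(z)\}$.

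Call $z$ good if each ordered pair in this set is joined by a path in $B(z,M)$ that can carry $1/M$ units within the intervals $I_e$. By (G1), the probability that $z$ is bad tends to zero as $M\to\infty$. For good $z$,
\[
\theta_\ell(z)\le M\sum_{e\subset B(z,M)}p_e(u_\eps).
\]
If $\eps z\in S'$ and $\eps$ is small, these edges belong to $\cE_\eps$. Each edge occurs for at most $CM^d$ points $z$. By \eqref{eq:BV}, the good points contribute $O(M^{d+1}\eps)$ to $\eps^d\sum_{\eps z\in S'}\theta_\ell(z)$. The bad points have small density, so this sum tends to zero. Truncating $Z$, we get
\begin{equation}\label{eq:osc}
\eps^d\sum_{\eps z\in S'}\theta_\ell(z)Z(\sigma_z\omega)\to0
\end{equation}
for each $\ell\in\N$ and each integrable $Z\ge0$ on our list.

\smallskip\noindent\emph{Step 2 (Testing with uniform flows).}
Let $\rho_r$ be a standard mollifier of radius $r$. For $k=1,\dots,d$ set
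\[
T^k_\eps:=\iota_\eps(u_\eps R^k_\eps)*\rho_{\eps\ell},\qquad\bar R^k_\eps:=(\iota_\eps R^k)*\rho_{\eps\ell}.
\]
Since $R^k_e\in I_e$, the bound \eqref{eq:BV} controls the negative part of $r_\eps(u_\eps,R_\eps^k)$ on $S'$. By \eqref{eq:Leibniz} and \eqref{eq:short}, the negative part of $D_\eps(u_\eps R^k_\eps)$ is bounded on $S'$. This measure is the divergence of a locally bounded measure, so testing with a cutoff bounds its positive part too. Hence $\dive T^k_\eps$ is bounded in $L^1_\loc(O)$, uniformly in $\ell$ as long as $\eps\ell\to0$.

For fixed $\ell$ we have $T^k_\eps-v_\eps\bar R^k_\eps\to0$ in $L^1_\loc(O)$. Indeed, on the cell of $z$ the edges with $|e|\le L$ contribute at most $C\theta_{\ell+L+d}(z)\,|\iota_1R^k|(B(z,\ell+d))$, and \eqref{eq:osc} applies. The other edges contribute at most $C\ip{|e||R^k|\one_{|e|>L}}+o(1)$ in $L^1(S')$, which is small for large $L$.

The pointwise ergodic theorem gives
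\[
\limsup_{\eps\to0}\int_{S'}|\bar R^k_\eps-c_0\se_k|\dd x\le C\,\E\int_{[0,1)^d}|(\iota_1R^k)*\rho_\ell-c_0\se_k|\dd x .
\]
The right-hand side vanishes as $\ell\to\infty$ by the mean ergodic theorem. Letting $\ell=\ell_\eps\to\infty$ slowly, we obtain $T_\eps^k-c_0v_\eps\se_k\to0$ in $L^1_\loc(O)$.

\smallskip\noindent\emph{Step 3 (Compactness).}
Take $\chi\in C_c^\infty(O)$ equal to $1$ near $S$, and put $z^k_\eps:=\chi(c_0v_\eps\se_k-T^k_\eps)$. Then $c_0\partial_k(\chi v_\eps)=\dive(\chi T_\eps^k)+\dive z_\eps^k$. With $\Delta^{-1}$ the Newtonian potential,
\[
c_0\chi v_\eps=\sum_k\partial_k\Delta^{-1}\dive(\chi T^k_\eps)+\sum_k\partial_k\Delta^{-1}\dive z^k_\eps .
\]
The first sum convolves locally integrable kernels with functions of fixed compact support that are bounded in $L^1$. It is therefore precompact in $L^1_\loc$. The second tends to zero in measure, because $z^k_\eps\to0$ in $L^1$ and the operators $\partial_k\partial_l\Delta^{-1}$ are of weak type $(1,1)$ \cite[Chapter~II]{Stein}. As $|v_\eps|\le1$, every sequence $\eps\to0$ has a subsequence along which $\chi v_\eps$ converges in $L^1$, say to $v$.

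\smallskip\noindent\emph{Step 4 (Conclusion).}
Let $\psi$ be continuous with $|\psi|\le1$. Then $\int\psi\dd r_\eps\to0$, and
\[
\int|u_\eps-\psi|\dd|r_\eps|\le2\sum_x\bigl(|r_\eps(\{x\})|-M\eps^d\bigr)_++M\eps^d\sum_{x\in\eps\cX\cap S}|u_\eps-\psi|(x).
\]
The first term is small for large $M$. Let $N:=\#(\cX\cap[0,1)^d)$. By \eqref{eq:osc}, for each $L$ the upper limit of the second term is at most $M(L\|v-\psi\|_{L^1}+C\,\E N\one_{N>L})$. We conclude by choosing first $M$, then $L$, then $\psi$.
\end{proof}

\section{The upper bound}\label{sec:ub}

\subsection{Attainable energies and gluing}

\begin{defi}\label{def:attain}
Let $j$ and $W\ge0$ be locally integrable on $\R^d$, with $\dive j$ a Radon measure. The pair $(j,W)$ is \emph{attainable} if there are short flows $J_\eps$ such that, as $\eps\to0$,
\[
\iota_\eps J_\eps\to j,\qquad\limsup|D_\eps J_\eps|\le|\dive j|,\qquad\limsup F_\eps(J_\eps,\cdot)\le W\dd x .
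\]
It is \emph{attainable in $U$} if the flows can be chosen in $U$.
\end{defi}

By lower semicontinuity, $|D_\eps J^i_\eps|\to|\dive j^i|$ for each species. Attainability is a closed property. Suppose that the pairs $(j_k,W_k)$ are attainable (in $U$), that $j_k\to j$, and that $\limsup|\dive j_k|\le|\dive j|$ and $\limsup W_k\le W$ as measures. Then $(j,W)$ is attainable (in $U$). This follows by a diagonal argument over countably many test functions, the necessary mass bounds being supplied by (F3).

For constant pairs, define
\[
h(\xi):=\min\{\gamma:(\xi,\gamma)\text{ is attainable}\}\in[0,\infty],\qquad\cK:=\{h<\infty\}.
\]
A priori $h$ depends on $\omega$. Iterating (F2) gives nondecreasing constants $C_N$ such that
\begin{equation}\label{eq:mix}
f_e(c)\le C_N\Bigl(\Lambda_e+\sum_{\alpha=1}^Nf_e(a^\alpha)\Bigr)\quad\text{if $c\preceq$ a convex combination of }a^1,\dots,a^N .
\end{equation}
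Below, $C_N$ may be enlarged from line to line.

\begin{lemma}\label{lem:h}
The function $h$ is lower semicontinuous and superlinear, $h(0)=0$, and $h\le g$. For a convex combination $\xi$ of $\xi^1,\dots,\xi^N$ and a diagonal matrix $P$ with entries in $[0,1]$,
\begin{equation}\label{eq:hmix}
h(P\xi)\le C_N\Bigl(1+\sum_\alpha h(\xi^\alpha)\Bigr).
\end{equation}
The set $\cK$ is a convex neighbourhood of $0$, and $h$ is locally bounded in $\Int\cK$.
\end{lemma}

\begin{proof}
Closedness gives lower semicontinuity, and (F3) gives $h(\xi)\ge\lambda|\xi|-\ip{\beta^\lambda}$. Choose countably many ergodic flows whose pairs (mean flux, mean cost) are dense among all such pairs. By disintegration, we may assume that each of them has a typical sample over our $\omega$. Then \eqref{eq:short} and closedness give $h\le g$. Taking the corresponding combination of attaining flows and using \eqref{eq:mix} gives \eqref{eq:hmix}. By (G2) and (F1), $\cK$ contains all matrices $c_0\se_i\otimes\se_k$. The last two claims now follow from \eqref{eq:hmix}.
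\end{proof}

\begin{prop}[Gluing]\label{prop:glue}
Let $\xi^0=0$ and $\xi^1,\dots,\xi^N\in\cK$. Let $\varphi_0,\dots,\varphi_N$ be a smooth partition of unity on $\R^d$ with $\varphi_1,\dots,\varphi_N\in C_c^\infty(U)$. Put $j:=\sum_\alpha\varphi_\alpha\xi^\alpha$, $\cA(x):=\{\alpha:x\in\supp\varphi_\alpha\}$, and
\[
W(x):=\begin{cases}h(\xi^\alpha)&\text{if }\cA(x)=\{\alpha\},\\
C_{k+1}\bigl(1+\sum_{\alpha\in\cA(x)}h(\xi^\alpha)\bigr)&\text{if }k=\#\cA(x)\ge2 .\end{cases}
\]
Then $(j,W)$ is attained in $U$ by flows with $\|D_\eps J_\eps-[\dive j]_\eps\|\to0$.
\end{prop}

\begin{proof}
The set $T:=\{\#\cA\ge2\}$ is compact in $U$, and off $T$ all $\varphi_\alpha$ are locally constant. Let $J^\alpha_\eps$ attain $(\xi^\alpha,h(\xi^\alpha))$, with $J^0_\eps=0$. The flows $J'_\eps:=\sum_\alpha\varphi_\alpha J_\eps^\alpha$ are short and satisfy $\iota_\eps J'_\eps\to j$. Put
\[
r_\eps:=[\dive j]_\eps-\sum_\alpha r_\eps(\varphi_\alpha,J^\alpha_\eps).
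\]
By \eqref{eq:Leibniz}, $\|D_\eps J'_\eps+r_\eps-[\dive j]_\eps\|\to0$. The family $r_\eps$ is diffuse and supported within distance $o(1)$ of $T$. It tends to zero because $D_\eps J_\eps'\to\dive j$.

Choose open sets $T\subset O\Subset O'\Subset U$ and $\chi\in C_c^\infty(O';[0,1])$ with $\chi=1$ on $O$. For $s\in(0,1)$ let $K_\eps$ be the corrector for $r_\eps$ from Proposition~\ref{prop:corrector}, and set
\[
J_\eps:=(1-s\chi)J'_\eps+K_\eps .
\]
For small $\eps$ this is a flow in $U$. By \eqref{eq:Leibniz}, $\|D_\eps(\chi J_\eps')\|$ is bounded. By (F1) and (F3), $|e|\max_{I_e}|a|$ is a weight. Hence
\[
\limsup_{\eps\to0}\bigl(\|D_\eps J_\eps-[\dive j]_\eps\|+\|\iota_\eps(J_\eps-J'_\eps)\|\bigr)\le Cs,
\]
with $C$ independent of $s$.

If $\eps e^-\notin O'$, then $J_{\eps,e}=J^\alpha_{\eps,e}$ for the only $\alpha\in\cA(\eps e^-)$. If $K_{\eps,e}\ne0$, then $J_{\eps,e}=(1-s)J'_{\eps,e}+sb$ with $b\in I_e^n$. Otherwise $J_{\eps,e}\preceq J'_{\eps,e}$. In all cases \eqref{eq:mix} and (F1) give
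\[
f_e(J_{\eps,e})\le C_{k+1}\Bigl(\Lambda_e+\sum_{\alpha\in\cA(\eps e^-)}f_e(J^\alpha_{\eps,e})\Bigr),\qquad k=\#\cA(\eps e^-).
\]
The coefficients in this bound are upper semicontinuous functions of $\eps e^-$, so we can pass to the limit and obtain
\[
\limsup F_\eps(J_\eps,\cdot)\le\bigl(W+C\one_{\overline{O'}\setminus T}\bigr)\dd x,
\]
with $C$ independent of $s$ and $O'$. Let $s\to0$, then let $\overline{O'}$ decrease to $T$, and take a diagonal family.
\end{proof}

Let $\Phi$ be the closed convex envelope of $h$. It is superlinear, and $0\le\Phi\le h$.

\begin{lemma}[Convexity properties]\label{lem:convex}
The function $h$ is convex along matrices of rank less than $d$, and locally Lipschitz in $\Int\cK$. For $t\in(0,1)$ and all $\xi$,
\begin{align}
h(t\xi)&\le h(\xi)+C(1-t)(1+h(\xi)),\label{eq:thin}\\
h(t\xi)&\le C_t(1+\Phi(\xi)).\label{eq:Jensen}
\end{align}
In particular, $t\xi\in\Int\cK$ whenever $\Phi(\xi)<\infty$.
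\end{lemma}

\begin{proof}
Let $\xi^1,\xi^2\in\cK$ satisfy $(\xi^1-\xi^2)\nu=0$ for a unit vector $\nu$. Let $b:\R\to[0,1]$ be smooth and $1$-periodic with mean $\theta$, and locally equal to $0$ or $1$ outside a closed set of length $\delta$ per period. Let $\chi_k$ be a cutoff equal to $1$ on $B(0,k)$. Apply Proposition~\ref{prop:glue} in a large ball, with $\varphi_1=\chi_kb(kx\cdot\nu)$ and $\varphi_2=\chi_k-\varphi_1$. The resulting field is divergence-free in $B(0,k)$. Letting $k\to\infty$ and then $\delta\to0$, closedness gives
\[
h(\theta\xi^1+(1-\theta)\xi^2)\le\theta h(\xi^1)+(1-\theta)h(\xi^2).
\]
As $d\ge2$, $h$ is convex in each row. Being locally bounded in $\Int\cK$, it is locally Lipschitz there.

For $A\subset\{1,\dots,n\}$ let $P_A$ keep the rows in $A$ and delete the others. Convexity in each row gives $h(t\xi)\le\sum_At^{\#A}(1-t)^{n-\#A}h(P_A\xi)$. With \eqref{eq:hmix} this proves \eqref{eq:thin}.

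Next, let $\xi=\sum_{\alpha=1}^N\theta_\alpha\xi^\alpha$ be a convex combination of $N=nd+1$ points of $\cK$, and put $\tau:=(1-t)/(nN)$. Then
\[
t\xi=\sum_{\theta_\alpha\ge\tau}t\theta_\alpha\xi^\alpha+\sum_{\theta_\alpha<\tau}\sum_{i=1}^n\tau\,\zeta^{\alpha,i},\qquad\zeta^{\alpha,i}:=\frac{t\theta_\alpha}{\tau}P_{\{i\}}\xi^\alpha ,
\]
and the coefficients add up to at most $1$. Convexity in one row and \eqref{eq:hmix} give $h(\zeta^{\alpha,i})\le C\tau^{-1}\theta_\alpha(1+h(\xi^\alpha))$. Applying \eqref{eq:hmix} again, we find $h(t\xi)\le C\tau^{-1}(1+\sum_\alpha\theta_\alpha h(\xi^\alpha))$. Carath\'eodory's theorem and the lower semicontinuity of $h$ yield \eqref{eq:Jensen}.
\end{proof}

\subsection{Smooth fields}
For a map $\Psi$ and a matrix field $w$, the Piola transform is $\Psi^*w:=(w\circ\Psi)\cof\nabla\Psi$. It pulls back the rows of $w$ as $(d-1)$-forms, so $\dive\Psi^*w=\det\nabla\Psi\;(\dive w)\circ\Psi$.

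\begin{prop}\label{prop:smooth}
Let $j\in C_c^\infty(U;\R^{n\times d})$ take values in $\Int\cK$. There are $j_k\in C_c^\infty(U;\R^{n\times d})$ and $W_k$ such that $j_k\to j$ uniformly, $|\dive j_k|\to|\dive j|$, $W_k\to h(j)$ in $L^1$, and each $(j_k,W_k)$ is attained in $U$ by flows with $\|D_\eps J_\eps-[\dive j_k]_\eps\|\to0$. In particular, $(j,h(j))$ is attainable in $U$.
\end{prop}

\begin{proof}
Fix a small $\delta>0$ and a smooth nondecreasing $b$ that vanishes on $[0,1-\delta]$ and equals $1$ near $1$. Cover $U$, up to measure $\delta$, by finitely many disjoint closed balls $B_\alpha\subset U$ with centres $x_\alpha$ and radii $r_\alpha\le r$. On $B_\alpha$ put
\[
\xi^\alpha:=j(x_\alpha),\qquad\Psi(x):=x_\alpha+b\Bigl(\frac{|x-x_\alpha|}{r_\alpha}\Bigr)(x-x_\alpha),\qquad\tilde\jmath:=\xi^\alpha+\Psi^*(j-\xi^\alpha),
\]
and put $\tilde\jmath:=j$ elsewhere. Then $\tilde\jmath$ is smooth, $\|\tilde\jmath-j\|_\infty\le C_\delta r$, and $\tilde\jmath=\xi^\alpha$ on the concentric ball $(1-\delta)B_\alpha$. A radial change of variables gives $\int_{B_\alpha}|\dive\tilde\jmath|=\int_{B_\alpha}|\dive j|$.

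Fix a polytope in $\Int\cK$, with vertices $\zeta^1,\dots,\zeta^N$, whose interior contains the range of $j$. On that interior choose smooth barycentric coordinates $\lambda_m\ge0$, so that $\sum_m\lambda_m=1$ and $\sum_m\lambda_m(\xi)\zeta^m=\xi$. They exist locally as affine functions, and globally by a partition of unity. Choose $\varphi_\alpha\in C_c^\infty((1-\delta)B_\alpha;[0,1])$ equal to $1$ on $(1-2\delta)B_\alpha$. Choose $\varphi_0$ such that $1-\varphi_0\in C_c^\infty(U;[0,1])$ equals $1$ on $\supp j$ and on all the balls.

For small $r$, complete these functions to a partition of unity by
\[
\Bigl(1-\varphi_0-\sum_\alpha\varphi_\alpha\Bigr)\lambda_m(\tilde\jmath),\qquad m=1,\dots,N,
\]
and attach to the new functions the values $\zeta^m$. The field of Proposition~\ref{prop:glue} is then exactly $\tilde\jmath$. At most $N+2$ supports contain any given point, so $W$ is bounded by a constant depending only on $j$. It vanishes outside $U$ and equals $h(j(x_\alpha))$ inside $(1-2\delta)B_\alpha$. Since $h$ is continuous in $\Int\cK$, the claim follows by letting $r\to0$ and then $\delta\to0$.
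\end{proof}

\begin{cor}\label{cor:qc}
If $w\in L^\infty(\T^d;\R^{n\times d})$ is divergence-free and takes values in a compact subset of $\Int\cK$, then $h(\int w)\le\int h(w)$.
\end{cor}

\begin{proof}
By mollification we may assume that $w$ is smooth. Apply Proposition~\ref{prop:smooth} to $\chi_k(x)w(kx)$, with $\chi_k$ as above, and use closedness.
\end{proof}

\subsection{Proof of the upper bound}

\begin{prop}\label{prop:ub}
Let $j$ be a macroscopic flow with $\int_Uh(j)<\infty$. Then $(j,h(j))$ is attainable in $U$. Under the hypotheses of Theorem~\ref{thm:main}\emph{(iii)}, there are also flows in $U$ with
\[
\iota_\eps J_\eps\to j,\qquad\limsup F_\eps(J_\eps)\le\int_Uh(j),\qquad\limsup\|D_\eps J_\eps-m_\eps\|\le\|\dive j-\mu\| .
\]
\end{prop}

\begin{proof}
\emph{Step 1 (Smooth fields are dense in energy).}
As $U$ is Lipschitz, there are finitely many nonnegative $\chi_l\in C_c^\infty(\R^d)$, vectors $v_l$ and $c>0$ with the following properties. We have $\sum_l\chi_l\le1$, with equality near $\overline U$, and $\overline B(x+\tau v_l,c\tau)\subset U$ for $x\in\overline U\cap\supp\chi_l$ and small $\tau>0$. Put
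\[
\rho^l_\tau:=\rho_{c\tau}(\cdot-\tau v_l),\qquad M_\tau\nu:=\sum_l(\chi_l\nu)*\rho_\tau^l,\qquad j_\tau:=M_\tau j\in C_c^\infty(U;\R^{n\times d}).
\]
Then $j_\tau\to j$ in $L^1$. Since $\sum_lj\nabla\chi_l=0$,
\begin{equation}\label{eq:commute}
\dive j_\tau-M_\tau\dive j=\sum_l(j\nabla\chi_l)*\rho^l_\tau\to0\quad\text{in }L^1 .
\end{equation}
In particular $\limsup|\dive j_\tau|\le|\dive j|$.

Fix $t<1$. The value $j_\tau(x)$ is an integral of $j$ against a nonnegative kernel of mass $\sum_l\chi_l*\rho_\tau^l(x)\le1+C\tau$. For small $\tau$, Jensen's inequality and $\Phi(0)=0$ give $\Phi(tj_\tau)\le M_\tau h(j)$. By Lemma~\ref{lem:convex}, $t^2j_\tau$ takes values in $\Int\cK$ and
\[
h(t^2j_\tau)\le C_t(1+M_\tau h(j)).
\]
The right-hand side converges in $L^1(U)$, and $h$ is continuous at $t^2j(x)$ for almost every $x$. So $h(t^2j_\tau)\to h(t^2j)$ in $L^1$. The first assertion follows from Proposition~\ref{prop:smooth}, \eqref{eq:thin} and closedness, on letting $\tau\to0$ and then $t\to1$.

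\smallskip\noindent\emph{Step 2 (Prescribed sources).}
Since $m_\eps$ is diffuse, $\mu\in L^1(U)$. The operator $M_\tau$ does not increase total variation and $M_\tau\mu\to\mu$ in $L^1$. So \eqref{eq:commute} gives $\limsup\|\dive j_\tau-\mu\|\le\|\dive j-\mu\|$. By Step~1 and a diagonal argument, we may therefore assume that $j$ is as in Proposition~\ref{prop:smooth}.

Fix a small rational $\delta>0$, and take $t$ and $s\le\delta$ from (F5). Choose $\chi\in C_c(U;[0,1])$ with $\limsup\|(1-\chi)m_\eps\|\le\delta$. The family $m'_\eps:=\chi m_\eps+[t\dive j-\chi\mu]_\eps$ is diffuse, converges to $t\dive j$, and satisfies
\[
\limsup\|m'_\eps-m_\eps\|\le\|t\dive j-\mu\|+2\delta .
\]
Let $J_\eps$ attain $(j_k,W_k)$ as in Proposition~\ref{prop:smooth}. Put $p:=t(j-j_k)$ and
\[
P^i_\eps:=c_0^{-1}\sum_{l=\pm1,\dots,\pm d}(p_i\cdot\se_l)_+R^l_\eps .
\]
For large $k$ we have $P_{\eps,e}\in\frac s2I_e^n$. Moreover $\iota_\eps(tJ_\eps+P_\eps)\to tj$. By \eqref{eq:Leibniz}, $m_\eps'-D_\eps(tJ_\eps+P_\eps)$ is diffuse up to an error that vanishes in total variation. It tends to zero and is supported in a compact subset of $U$.

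Proposition~\ref{prop:corrector} now gives $K_\eps$ with values in $\frac s2I^n_e$ such that $\tilde J_\eps:=tJ_\eps+P_\eps+K_\eps$ is a flow in $U$ with $\|D_\eps\tilde J_\eps-m'_\eps\|\to0$. We have $\limsup\|\iota_\eps K_\eps\|\le C\delta$, and (F5) yields
\[
\limsup F_\eps(\tilde J_\eps)\le(1+\delta)\int W_k\dd x+\delta|U| .
\]
Let $k\to\infty$, then $\delta\to0$, and take a diagonal family.
\end{proof}

\section{Truncation of divergence-free fields}\label{sec:trunc}

\begin{prop}\label{prop:sup}
The function $h$ is the supremum of the Lipschitz $\dive$-quasiconvex functions $H$ with $0\le H\le h$.
\end{prop}

If $n<d$, then $h$ is convex by Lemma~\ref{lem:convex} and lower semicontinuous, and the claim is immediate. For the rest of this section let $n\ge d$. This is the only place where (F4) is used. All integrals are over $\T^d$.

For $s\ge1$ let $\gamma_s$ be the Minkowski functional of the compact convex set $\cK_s:=\{\Phi\le s\}$. These sets contain a fixed ball about $0$, so the $\gamma_s$ are uniformly Lipschitz.

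\begin{lemma}\label{lem:John}
For each $s\ge1$ there is a Euclidean norm $|\cdot|_s$ on $\R^d$, with operator norm $\|\cdot\|_s$, such that $\gamma_s(\xi E^T)\le C\|E\|_s\gamma_s(\xi)$ for all $\xi$ and all $E\in\R^{d\times d}$. The constant does not depend on $s$.
\end{lemma}

\begin{proof}
Under (F4)(a) the sets $\cK_s$ are uniformly bounded, and the usual norm works. Assume (F4)(b). Applying an $n\times n$ matrix $A$ with $\|A\|\le1/C_0$ to attaining flows gives $h(A\xi)\le C_0h(\xi)+\ip\Lambda$. This inequality passes to $\Phi$. By convexity, $A\cK_s\subset\cK_{Cs}\subset C\cK_s$. Thus $\gamma_s(A\xi)\le C\|A\|\gamma_s(\xi)$ for every $A$.

Taking $A=\pm\se_i\otimes\se_m$ shows that $\gamma_s(\xi)$ is comparable to $\sum_iN_s(\xi_i)$, uniformly in $s$, where $N_s(v):=\gamma_s(\se_1\otimes v)+\gamma_s(-\se_1\otimes v)$ is a norm on $\R^d$. By John's theorem, $N_s$ is within a factor $\sqrt d$ of a Euclidean norm.
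\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
For each $t\in(0,1)$ there is $C_t$ with the following property. Let $s\ge1$, and let $w$ be a smooth divergence-free field on $\T^d$ with $\kappa:=C_t\int(\gamma_s(w)-1)_+<1$. Then there is a divergence-free field $\tilde w$ with the same mean such that $t\tilde w\in\cK_s$ almost everywhere and $|\{\tilde w\ne w\}|\le\kappa$.
\end{lemma}

\begin{proof}
We regard all functions as periodic on $\R^d$. Balls and distances refer to $|\cdot|_s$. Let $u:=(\gamma_s(w)-1)_+$, and let $\delta\in(0,\frac12)$ be chosen later. Let $G$ be the closed periodic set on which the centred maximal function of $u$ is at most $\delta(\delta/2)^d$. The weak-type maximal inequality, whose constant is the same for all Euclidean norms, gives $|\T^d\setminus G|\le C\delta^{-d-1}\int u$. We take $C_t=C\delta^{-d-1}$, so that $G\ne\emptyset$.

Put $r(x):=\delta\dist(x,G)$ and $\Psi_y(x):=x+r(x)y$ for $|y|_s\le1$. Each $\Psi_y$ is a Lipschitz self-map of the torus homotopic to the identity. Hence $\Psi_y^*w$ is divergence-free with the same mean as $w$. For smooth $r$ this is the homotopy invariance of de Rham cohomology, and the general case follows by mollifying $r$. Let $\tilde w$ be the average of $\Psi_y^*w$ over $|y|_s\le1$.

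Almost everywhere on $G$ we have $\nabla r=0$, so $\tilde w=w$ and $\gamma_s(\tilde w)\le1+\delta$. In general,
\[
(\cof\nabla\Psi_y)^T-\mathrm{Id}=(y\cdot\nabla r)\,\mathrm{Id}-y\otimes\nabla r,
\]
and this matrix has norm $\|\cdot\|_s$ at most $2\delta$. Lemma~\ref{lem:John} gives $\gamma_s(\Psi_y^*w)\le(1+C\delta)\gamma_s(w\circ\Psi_y)$. For $x\notin G$, the ball $B(x,r(x))$ lies in a ball of radius $2r(x)/\delta$ centred in $G$, so the average of $u$ over $B(x,r(x))$ is at most $\delta$. By convexity, $\gamma_s(\tilde w(x))\le(1+C\delta)(1+\delta)$. Choose $\delta$ so that this is at most $1/t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sup}]
Let $h_\lambda(\xi):=\inf_\zeta(h(\zeta)+\lambda|\xi-\zeta|)$. Let $H_\lambda(\xi)$ be the infimum of $\int h_\lambda(w)$ over smooth divergence-free $w$ with mean $\xi$. Then $H_\lambda$ is Lipschitz and $0\le H_\lambda\le h$. It is $\dive$-quasiconvex, as is this envelope of any continuous function \cite[Proposition~3.4]{FM}. Suppose that $\sup_\lambda H_\lambda(\xi)<M<\infty$. We must show that $h(\xi)\le M$.

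For each $\lambda$ choose such a field $w_\lambda$ and a measurable $v_\lambda$ with
\[
\int h(v_\lambda)+\lambda\int|w_\lambda-v_\lambda|\le M .
\]

\smallskip\noindent\emph{Step 1 (Choice of the level).}
If $\gamma_s(\zeta)>1$, then $s\gamma_s(\zeta)\le\Phi(\zeta)$ by convexity. So $s(\gamma_s(\zeta)-1)_+$ is at most $\Phi(\zeta)$, and it vanishes when $\Phi(\zeta)\le s$. It is also at most $Cs|\zeta|$. Fix $N\in\N$. By superlinearity we can choose $1=s_1<\dots<s_N$ such that $s_m(\gamma_{s_m}(\zeta)-1)_+\le\Phi(\zeta)/N$ whenever $\Phi(\zeta)>s_{m+1}$. Then
\[
\sum_{m=1}^Ns_m(\gamma_{s_m}-1)_+\le2\Phi .
\]
Hence for each $\lambda$ there is $s\in\{s_1,\dots,s_N\}$ with $s\int(\gamma_s(v_\lambda)-1)_+\le2M/N$, and so
\[
s\int(\gamma_s(w_\lambda)-1)_+\le\eta:=\frac{2M}N+\frac{Cs_NM}\lambda .
\]

\smallskip\noindent\emph{Step 2 (Energy estimate).}
Fix $t<1$. For large $N$ and then large $\lambda$, Lemma~\ref{lem:trunc} gives $\tilde w$ with $s|\{\tilde w\ne w_\lambda\}|\le C_t\eta$. The field $t^2\tilde w$ takes values in $t\cK_s$. This is a compact subset of $\Int\cK$, on which $h\le C_ts$ by \eqref{eq:Jensen}.

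Since $h\ge0$ is Lipschitz near $t\cK_{s_N}$, there is $L=L(t,N)$ such that $h(\zeta)\le h(\zeta')+L|\zeta-\zeta'|$ for all $\zeta\in t\cK_{s_N}$ and all $\zeta'$. We use this on $\{\tilde w=w_\lambda\}$ with $\zeta'=t^2v_\lambda$. Corollary~\ref{cor:qc} and \eqref{eq:thin} give
\[
h(t^2\xi)\le\int h(t^2\tilde w)\le\int h(t^2v_\lambda)+\frac{LM}\lambda+C_t\eta\le M+C(1-t)(1+M)+\frac{LM}\lambda+C_t\eta .
\]
Let $\lambda\to\infty$, then $N\to\infty$, then $t\to1$, and use the lower semicontinuity of $h$.
\end{proof}

\section{The lower bound}\label{sec:lb}

We start with a version of the lower semicontinuity theorem of \cite{FM}.

\begin{lemma}\label{lem:lsc}
Let $H\ge0$ be Lipschitz and $\dive$-quasiconvex. Let $j_k\to j$ vaguely, where $j_k,j\in L^1_\loc$ and the measures $|j_k|$ and $|\dive j_k|$ are locally bounded. Then $\int_QH(j)\le\liminf\int_QH(j_k)$ for every open cube $Q$.
\end{lemma}

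\begin{proof}
Pass to a subsequence realising the lower limit, along which $|j_k-j|\to\nu$. Let $Q_0\subset Q$ be a cube with $\nu(\partial Q_0)=0$, let $\xi$ be the average of $j$ on $Q_0$, and let $\chi\in C_c^\infty(Q_0;[0,1])$. Regard $Q_0$ as a torus and put $u_k:=\chi(j_k-j)$.

The measures $\dive u_k$ are bounded and tend to zero. The operator $\nabla\Delta^{-1}$ is compact from measures to $L^1$, so $z_k:=\nabla\Delta^{-1}\dive u_k\to0$ in $L^1$. The fields $\xi+u_k-z_k$ are divergence-free and their means tend to $\xi$. Since $H$ is Lipschitz, quasiconvexity applies to $L^1$ fields, and $|Q_0|H(\xi)\le\liminf\int_{Q_0}H(\xi+u_k)$. Letting $\chi\uparrow1$, we obtain
\[
\int_{Q_0}H(j)\le\liminf\int_{Q_0}H(j_k)+2\operatorname{Lip}(H)\int_{Q_0}|j-\xi| .
\]
Sum over the cubes of a generic grid and let its mesh tend to zero.
\end{proof}

\begin{prop}\label{prop:lb}
Along a sequence $\eps\to0$, let $(J_\eps)$ be tame, let $|D_\eps J_\eps|$ be locally bounded, and let $\iota_\eps J_\eps\to j$. Then $\int_Of_{\hom}(j)\le\liminf F_\eps(J_\eps,O)$ for every open set $O$.
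\end{prop}

\begin{proof}
The class in \eqref{eq:fhom} is stable under maxima, so by separability $f_{\hom}$ is the limit of an increasing sequence in it. It therefore suffices to show that
\[
\int_QH(j)\le\liminf F_\eps(J_\eps,Q')
\]
for each $H$ in the class and all open cubes $Q\Subset Q'$. We may assume that the lower limit is a limit.

\smallskip\noindent\emph{Step 1 (Empirical measures).}
Label each vertex by its unit cell and its lexicographic rank in that cell, and label each edge likewise through the cell of $e^-$. Flows then become points of the Polish space $(\R^n)^{\Z^d\times\N}$. Countably many Borel maps can be made continuous by refining a Polish topology without changing the Borel sets \cite[Section~13]{Kechris}. We may thus assume that the following are continuous on $\Omega$: the shifts, the numbers of vertices and edges in each cell, their positions, the finite incidence lists, and the costs with the topology of epi-convergence. Then
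\[
X(\omega,J):=\sum_{e^-\in[0,1)^d}f_e(J_e),\qquad Y(\omega,J):=\sum_{e^-\in[0,1)^d}J_e\otimes\vec e
\]
are lower semicontinuous and continuous respectively. The divergence at each labelled vertex is continuous too.

Let $Z_\eps$ be the set of $z\in\Z^d$ whose cell meets $Q/\eps$. Let $P_\eps$ be the law of the shifted pair $\sigma_z(\omega,J_\eps)$ for $z$ uniform in $Z_\eps$. By the ergodic theorem, the first marginals converge to $\P$. The mean of $X$ is bounded, so by (F3) each coordinate of $J$ is tight and $Y$ is uniformly integrable. Along a subsequence, $P_\eps$ converges to a shift-invariant law $P$ with first marginal $\P$, and
\[
|Q|\,\E_PX\le\lim F_\eps(J_\eps,Q').
\]
The mean of $\sum_{x\in\cX\cap[0,1)^d}|\DIVE J(x)|$ under $P_\eps$ is $O(\eps)$. So $J$ is divergence-free $P$-almost surely.

Since $\P$ is ergodic, almost every ergodic component of $P$ has first marginal $\P$, and is therefore an ergodic flow. Let $\mathcal I$ be the invariant $\sigma$-field. As $H\le g$, we get $H(\E_P[Y|\mathcal I])\le\E_P[X|\mathcal I]$. The averages $Y_\ell:=\ell^{-d}\sum_{z\in\Z^d\cap[0,\ell)^d}Y\circ\sigma_z$ converge to $\E_P[Y|\mathcal I]$ in $L^1(P)$. By uniform integrability,
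\begin{equation}\label{eq:empirical}
\lim_{\ell\to\infty}\lim_{\eps\to0}\eps^d\sum_{z\in Z_\eps}H\bigl(Y_\ell(\sigma_z(\omega,J_\eps))\bigr)=|Q|\,\E_PH(\E_P[Y|\mathcal I])\le\lim F_\eps(J_\eps,Q').
\end{equation}

\smallskip\noindent\emph{Step 2 (Passage to the macroscopic scale).}
Put $j_{\eps,\ell}(x):=(\eps\ell)^{-d}\,\iota_\eps J_\eps(x+[0,\eps\ell)^d)$. We compare this field with the function equal to $Y_\ell(\sigma_z(\omega,J_\eps))$ on $\eps(z+[0,1)^d)$. An edge $e$ contributes at most
\[
C\eps^d|e||J_{\eps,e}|\min\{1,(1+|e|)/\ell\}
\]
to their distance in $L^1(Q)$. By Lemma~\ref{lem:tame}(a) and (c), the distance tends to zero as $\eps\to0$ and then $\ell\to\infty$. For fixed $\ell$, the fields $j_{\eps,\ell}$ are convolutions of $\iota_\eps J_\eps$ with probability densities of shrinking support. So Lemma~\ref{lem:lsc} applies, and $\int_QH(j)\le\liminf_\eps\int_QH(j_{\eps,\ell})$. Together with \eqref{eq:empirical}, this proves the claim.
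\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Applying Proposition~\ref{prop:lb} to flows attaining $(\xi,h(\xi))$ gives $f_{\hom}\le h$. Proposition~\ref{prop:sup} and $h\le g$ give the reverse inequality. Thus $h=f_{\hom}$ almost surely. Part (i) follows from Lemma~\ref{lem:tame}(a) and Proposition~\ref{prop:lb}. Parts (ii) and (iii) follow from Proposition~\ref{prop:ub}, part (i), and the lower semicontinuity of total variation. The properties of $f_{\hom}$ follow from Lemmas~\ref{lem:h} and~\ref{lem:convex}, since convex functions are $\dive$-quasiconvex.
\end{proof}

\section{Exact constraints}\label{sec:exact}

We use flow decomposition \cite[Theorem~3.5]{AMO}. A finitely supported scalar flow $J$ is a sum of weighted simple paths and cycles, all of which traverse edges in the direction of $J$. The paths starting at $x$ have total weight $(\DIVE J(x))_+$, and those ending at $x$ have total weight $(\DIVE J(x))_-$. Lowering weights gives a flow $J'\preceq J$, which costs no more than $J$ when the costs are monotone.

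In both corollaries the lower bound follows from Theorem~\ref{thm:main}(i). Monotonicity gives $h(t\xi)\le h(\xi)$ for $t\in[0,1]$, so $V$ is nondecreasing. If $n<d$ it is also convex. It remains to prove that $\limsup V_\eps(r)\le V(r')$ for $r'>r$. Let $j$ be a competitor of finite cost for $V(r')$.

\begin{proof}[Proof of Corollary~\ref{cor:terminal}]
The boundaries of $U$ and of the distinct sets $\Gamma_i^\pm$ are Lipschitz and disjoint. In Step~1 of the proof of Proposition~\ref{prop:ub}, we can therefore choose $\chi_l$ and $v_l$ so that $M_\tau$ maps measures on $\Gamma_i^\pm$ to measures on $\Gamma_i^\pm$. Fix $t<1$ with $t^2r'>r$, and let $J_\eps$ attain $(t^2j_\tau,h(t^2j_\tau))$ in $U$.

The positive and negative parts of $D_\eps J_\eps^i$ converge to those of $t^2\dive j_\tau^i$. By \eqref{eq:commute}, as $\eps\to0$ and then $\tau\to0$, their masses tend to $t^2r'q_i$, and their masses outside $\Gamma_i^+$ and $\Gamma_i^-$ respectively tend to zero. So for small $\tau$ and then small $\eps$, the paths of $\eps^{d-1}J^i_\eps$ from $\Gamma_i^+$ to $\Gamma_i^-$ have total weight at least $rq_i$. Keep only these paths and lower their total weight to exactly $rq_i$. This shows that $\limsup V_\eps(r)\le\int h(t^2j_\tau)$. As $\tau\to0$, the right-hand side tends to $\int h(t^2j)\le\bF_{\hom}(j)$.
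\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Take a small rational $\delta>0$, and $t>r/r'$ and $s$ as in (F5). Apply Theorem~\ref{thm:main}(iii) with sources $r'm_\eps$ and multiply the flows by $r/(tr')$. We obtain $J_\eps$ with $\limsup F_\eps(J_\eps)\le\bF_{\hom}(j)$ and $\|D_\eps(tJ_\eps)-rm_\eps\|\to0$.

For each species, lower the weights of the paths that start at vertices with excess supply, and then of those that end at vertices with excess demand. The total weight removed tends to zero. We may therefore assume in addition that $D_\eps(tJ_\eps)\preceq rm_\eps$ at every vertex.

The residual $\nu_\eps:=rm_\eps-D_\eps(tJ_\eps)$ is carried by $\eps G_\eps$ and has total mass zero. Its atoms are at most $C\eps^d$, and $\|\nu_\eps\|\to0$. For a vertex set $A$ of $G_\eps$ and $k=\min(\#A,\#A^c)$,
\[
|\nu_\eps(\eps A)|\le\min(C\eps^dk,\|\nu_\eps\|)\le(C\eps^dk)^{1-1/d}\|\nu_\eps\|^{1/d}\le s\eps^{d-1}\operatorname{cap}(A)
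\]
for small $\eps$, uniformly in $A$. By Gale's theorem \cite{Gale}, sources of total mass zero can be routed within given capacities as soon as the supply of each vertex set is at most the capacity out of it. Applied to each species, it gives a flow $K_\eps$ on $G_\eps$ with values in $sI_e^n$ and $D_\eps K_\eps=\nu_\eps$.

The flow $tJ_\eps+K_\eps$ has sources exactly $rm_\eps$. By (F5), $\limsup V_\eps(r)\le(1+\delta)\bF_{\hom}(j)+\delta|U|$. Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
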